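# A short proof of the Lidman–Sivek theorem on reducible surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidman and Sivek proved that if a knot in $S^3$ has maximal Thurston–Bennequin number $\overline{tb}\ge 0$, then every surgery on it with coefficient less than $\overline{tb}$ is irreducible. We give a short proof that uses neither gauge theory nor the classification of tight contact structures on lens spaces.

## 1. Introduction

**Theorem** (Lidman–Sivek [LS]). *Let $K\subset S^3$ be a knot with $\overline{tb}(K)\ge 0$. Then $S^3_n(K)$ is irreducible for every rational number $n<\overline{tb}(K)$.*

The hypothesis is sharp: Yasui [Y] showed that the conclusion can fail when $\overline{tb}(K)=-1$.

**Previous proofs.** The only proofs I know are the two in [LS]. Both start from the lens space summand given by Gordon and Luecke, and split the Stein trace of the surgery by a theorem of Eliashberg. They exclude $n>0$ by Lisca's theorem [Li], which was proved with Seiberg–Witten theory. For $n<0$ they compute $d_3$ invariants and compare them with the Giroux–Honda classification [Gi, H]. The first proof does this by counting conjugate pairs of tight structures, using a continued fraction estimate. The second finds and bounds the least $d_3$ invariant of a tight structure.

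**What is new.** We keep the starting point of [LS], and their idea of varying the signs of stabilizations, but replace both obstructions.

- For $n<0$, the stabilizations produce a tight contact structure in *every* spin$^c$ structure. A lens space summand does not allow this.
- For $n>0$, the trace produces a Stein filling of the lens space with the wrong value of $\chi+\sigma$ modulo $4$. Here $\chi$ is the Euler characteristic and $\sigma$ the signature.

These arguments need only the following facts about lens spaces.

**Lemma.** *Let $L$ be a lens space with $|H_1(L)|=p$, where $2\le p<\infty$.*

(a) *Some spin$^c$ structure on $L$ is not induced by any tight contact structure.*

(b) *Every tight contact structure on $L$ has a Stein filling with $\chi+\sigma=1$.*

The Lemma is known: (a) is due to Etnyre [Et], and both parts follow at once from the classification. A reader who grants the classification, as [LS] do, therefore needs only the two short cases in Section 3. In Section 4 we prove the Lemma directly, from one convex meridian disc and the Euclidean algorithm.

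The whole proof thus dispenses with gauge theory, the classification, $d_3$ computations and continued fraction estimates. It retains the Gordon–Luecke theorem. It needs Eliashberg's splitting of Stein fillings only when $n>0$.

## 2. Standard facts

All 3-manifolds are oriented, and all contact structures are positive and cooriented. The first three facts are also used in [LS]. The fourth is algebraic topology.

**(F1) Reducible surgeries** [GL1, GL2, Ga]. If $K$ is nontrivial and $S^3_n(K)$ is reducible, then $n$ is a nonzero integer and $S^3_n(K)=L\#Y$, where $L$ is a lens space with $2\le |H_1(L)|<\infty$.

**(F2) Stein handles** [E1, E2, Go]. Attach a 2-handle to a Stein domain along a Legendrian knot, with framing one less than the contact framing. The result is a Stein domain, whose boundary is obtained by Legendrian surgery. If the original domain is $B^4$, then $c_1$ evaluates on the capped-off Seifert surface to the rotation number of the knot. The boundary of a Stein domain is tight.

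**(F3) Connected sums.** A tight contact structure on $L\#Y$ is isotopic to a connected sum of tight contact structures on $L$ and $Y$ [C]. Any Stein filling of it is a boundary sum of Stein fillings of the two summands [E2, CE].

**(F4) Parity.** The residue of $\chi+\sigma$ modulo $4$ is the same for all Stein fillings of a given contact 3-manifold $(M,\xi)$.

To see (F4), recall from [Go, §4] that the oriented plane field $\xi$ on $-M$ bounds a compact almost complex 4-manifold. Gluing this fixed cap to any filling gives a closed almost complex 4-manifold. There $c_1^2=2\chi+3\sigma$, and $c_1^2\equiv\sigma \pmod 8$ because $c_1$ is characteristic. So $\chi+\sigma\equiv0\pmod 4$ for the closed manifold. Since $\chi$ and $\sigma$ are additive under the gluing, (F4) follows.

## 3. Proof of the Theorem

Suppose that $M=S^3_n(K)$ is reducible and $n<\overline{tb}(K)$. The unknot has $\overline{tb}=-1$, so $K$ is nontrivial. By (F1), $n$ is a nonzero integer and $M=L\#Y$, with $L$ as in the Lemma. Let $X$ be the trace of the surgery, that is, $B^4$ with an $n$-framed 2-handle attached along $K$. It is homotopy equivalent to $S^2$ and has intersection form $\langle n\rangle$.

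**Case $n=-m<0$.** Since $\overline{tb}(K)\ge0$, there is a Legendrian representative of $K$ with $tb=0$. Let $r$ be its rotation number. For $i=0,\dots,m-1$, stabilize it $i$ times positively and $m-1-i$ times negatively. The result has $tb=n+1$ and rotation number $r-(m-1)+2i$. By (F2) it gives a Stein structure on $X$, with spin$^c$ structure $\mathfrak s_i$, and
$$c_1(\mathfrak s_i)=c_1(\mathfrak s_0)+2ih,$$
where $h$ generates $H^2(X)\cong\mathbb Z$. This group has no torsion, so $\mathfrak s_i=\mathfrak s_0+ih$.

The restriction of $h$ generates $H^2(M)\cong\mathbb Z/m$. Hence the $m$ tight contact structures on the boundary induce all the spin$^c$ structures on $M$. Since
$$\mathrm{Spin}^c(M)=\mathrm{Spin}^c(L)\times \mathrm{Spin}^c(Y),$$
their tight summands, given by (F3), induce all the spin$^c$ structures on $L$. This contradicts part (a) of the Lemma.

**Case $n>0$.** Since $n<\overline{tb}(K)$, there is a Legendrian representative of $K$ with $tb=n+1$. So $X$ is Stein by (F2). By (F3), $X=W\natural Z$, where $W$ is a Stein filling of a tight contact structure on $L$.

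The reduced homology of $W$ is a direct summand of that of $X$. It is nonzero, because $\partial W=L$ is not a homology sphere. Therefore $W$ has the homology of $S^2$ and intersection form $\langle n\rangle$, and
$$\chi(W)+\sigma(W)=2+1=3.$$
By part (b) of the Lemma, the same contact structure has a Stein filling with $\chi+\sigma=1$. This contradicts (F4). $\qquad\blacksquare$

## 4. Proof of the Lemma

In this section we also allow $L=S^3$, so that $p=|H_1(L)|\ge1$. A *core* of $L$ is the core curve of a solid torus in a genus one Heegaard splitting.

Let $\xi$ be a contact structure on $L$, and let $C$ be a Legendrian core with standard neighbourhood $N$. Its exterior $V=L\setminus\operatorname{int}N$ is a solid torus. On $\partial N$, let $\mu$ be the meridian of $N$ and $\lambda$ the contact framing, which is the class of the two dividing curves. Orient them so that $\lambda+\mu$ is the next larger framing. The meridian of $V$ is then
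$$p\lambda+k\mu$$
for an integer $k$ coprime to $p$. We say that $C$ has *type* $(p,k)$. Equivalently, its contact framing is $-k/p$ relative to the rational Seifert framing. Stabilization increases $k$ by $p$, so every core has a Legendrian representative with $k>0$.

We use three basic facts of convex surface theory. They are reviewed in [EH1, §2] and [EH2, §3].

**(C1) Standard solid tori** [K]. A tight solid torus whose boundary is convex with two longitudinal dividing curves is a standard neighbourhood of a Legendrian knot. It is determined by its boundary characteristic foliation. Contact $(+1)$-surgery on $C$ replaces $N$ by such a solid torus with meridian $\mu+\lambda$. It is undone by Legendrian surgery on the core of the new solid torus [DG].

**(C2) The meridian disc** [H, §3]. Suppose that $V$ is tight and $k>0$. We may arrange that a meridian $c$ of $V$ is a Legendrian ruling curve of $\partial N$. It bounds a convex disc $D\subset V$ whose dividing set consists of $k$ arcs. These cut $D$ into positive and negative parts $D_\pm$, and
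$$\operatorname{rot}(c)=\chi(D_+)-\chi(D_-)\in\{-(k-1),\,-(k-3),\,\dots,\,k-1\}.$$
If $k\ge2$, an outermost arc gives a bypass along $c$.

**(C3) Honda's Twist Number Lemma** [H, §4]. If moreover $k>p$, attaching this bypass thickens $N$ to a standard neighbourhood of a Legendrian knot with contact framing $\lambda+\mu$. This knot is smoothly isotopic to $C$, has type $(p,k-p)$, and has exterior contained in $V$.

Fact (C3) is local, so it does not require $\xi$ to be tight on all of $L$. The added layer is determined by the attaching arc of the bypass. It is the layer between standard neighbourhoods of a Legendrian knot and one of its two stabilizations [EH1, §2.6].

**Proof of (a).** Fix an oriented core of $L$. Given a tight structure $\xi$, take a Legendrian representative with $k>0$, and apply (C3) as long as $k>p$. Since $p\ge2$ is coprime to $k$, we end with $0<k<p$.

Exactly one framing of the core satisfies $0<k<p$, so this framing and the value of $k$ do not depend on $\xi$. By the Legendrian neighbourhood theorem, we may therefore isotope every tight structure to agree with one fixed model on one fixed $N$. The ruling curve $c$ is then fixed too.

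Fix a meridian disc $D$ of $V$ bounded by $c$, and consider two such structures as oriented plane fields. The obstruction to a homotopy between them over $N\cup D$, relative to $N$, lies in $\pi_2(S^2)=\mathbb Z$. Twice this obstruction is the difference of their relative Euler numbers on $D$, which is the difference of their values of $\operatorname{rot}(c)$. The complement of $N\cup D$ is an open ball, so $\operatorname{rot}(c)$ determines the spin$^c$ structure.

By (C2), $\operatorname{rot}(c)$ takes at most $k$ values. But $L$ has $p>k$ spin$^c$ structures. $\qquad\blacksquare$

**Proof of (b).** Every tight structure on $L$ has a Legendrian core with $k>0$, so it suffices to prove the following statement.

> *If $(L,\xi)$ has a Legendrian core of type $(p,k)$ with $k>0$ and with tight exterior $V$, then $(L,\xi)$ has a Stein filling with $\chi+\sigma=1$.*

We use induction on $p+k$, following the Euclidean algorithm. This is a stripped-down form of Honda's layering of a solid torus [H].

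*If $k=p$*, then both equal $1$. By (C1), $V$ is a standard solid torus, as is $N$. So $(L,\xi)$ is the standard $S^3$, decomposed along the boundary of a neighbourhood of the unknot with $tb=-1$. It is filled by $B^4$, which has $\chi+\sigma=1$.

*If $k>p$*, then (C3) gives a core of type $(p,k-p)$ in $(L,\xi)$. Its exterior lies in $V$ and so is tight. The induction hypothesis applies.

*If $k<p$*, perform contact $(+1)$-surgery on the core, obtaining $(L',\xi')$. The new core $C'$ has the same exterior $V$, the same contact framing $\lambda$, and meridian $\mu'=\mu+\lambda$. Since
$$p\lambda+k\mu=(p-k)\lambda+k\mu',$$
it has type $(p-k,k)$. By induction, $(L',\xi')$ has a Stein filling with $\chi+\sigma=1$. By (C1) and (F2), attaching a Stein handle along $C'$ turns this into a filling of $(L,\xi)$. Relative to the rational Seifert framing of $C'$, the handle has framing
$$-\frac{k}{p-k}-1<0.$$
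So it raises $\chi$ by one and lowers $\sigma$ by one, and $\chi+\sigma$ is still $1$. $\qquad\blacksquare$
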